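\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\u}{{\mathbf u}}
\renewcommand{\v}{{\mathbf v}}
\renewcommand{\H}{{\mathbf H}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\Y}{{\mathbf Y}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\ini}{{\rm in}}
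\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}

\title[Low Mach number limit for the full MHD equations]
{Low Mach number limit for the full compressible magnetohydrodynamic equations, uniformly in viscosity, resistivity and heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the full compressible magnetohydrodynamic equations in $\R^3$ with ill-prepared data and large temperature variations. For every real $s>5/2$, the solutions are shown to exist and to be bounded in $H^s$ on a time interval independent of the Mach number, the two viscosities, the magnetic diffusivity and the heat conductivity. The dissipation coefficients need not be comparable, and any of them may vanish. The pressure fluctuation, velocity and magnetic field are initially bounded in $H^s$, and the temperature in $H^{s+1}$; the last exponent is optimal. We then justify the low Mach number limit, combined with an arbitrary limit of the dissipation coefficients, on the whole lifespan of the limit flow and with no decay rate imposed on the temperature.
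\end{abstract}

\maketitle

\section{Introduction}

An electrically conducting perfect gas in $\R^3$ is described by the full compressible magnetohydrodynamic (MHD) equations
\begin{align*}
&\partial_t\rho+\dv(\rho\u)=0,\\
&\partial_t(\rho\u)+\dv(\rho\u\otimes\u)+\nabla P=(\cu\H)\times\H+\dv\Psi(\u),\\
&\partial_t\H-\cu(\u\times\H)=\nu\Delta\H,\qquad \dv\H=0,\\
&\partial_t(\rho\Theta)+\dv(\rho\Theta\u)+P\dv\u=\kappa\Delta\Theta+Q.
\end{align*}
The density is $\rho$, the velocity $\u$, the magnetic field $\H$, the temperature $\Theta$ and the pressure $P=\rho\Theta$. As in \cite{JJLX}, the gas constant and the heat capacity equal one. The viscous stress and the heat production are
\[
\Psi(\u)=\mu(\nabla\u+\nabla\u^\top)+\lambda\dv\u\,\mathbf I_3,\qquad
Q=\nu|\cu\H|^2+\Psi(\u):\nabla\u .
\]

Let $\epsilon$ be the Mach number. Following \cite{A06,JJLX}, we scale $\u$, $\H$ and the constants $\mu,\lambda,\nu,\kappa$ by $\epsilon$, pass to the time scale $1/\epsilon$, and write $P=e^{\epsilon p}$, $\Theta=e^\theta$. With $D=\partial_t+\u\cdot\nabla$, the Cauchy problem becomes
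\begin{align}
&D(\epsilon p-\theta)+\dv\u=0,\label{e1}\\
&D\u+\epsilon^{-1}e^\theta\nabla p=e^{\theta-\epsilon p}\big[(\cu\H)\times\H+\dv\Psi(\u)\big],\label{e2}\\
&D\H+\H\dv\u-\H\cdot\nabla\u=\nu\Delta\H,\qquad\dv\H=0,\label{e3}\\
&D\theta+\dv\u=e^{-\epsilon p}\big(\kappa\Delta e^\theta+\epsilon^2Q\big),\label{e4}\\
&(p,\u,\H,\theta)|_{t=0}=(p_\ini,\u_\ini,\H_\ini,\theta_\ini),\qquad \dv\H_\ini=0.\label{e5}
\end{align}
If $\epsilon\to0$ and $(\mu,\lambda,\nu,\kappa)\to(\bar\mu,\bar\lambda,\bar\nu,\bar\kappa)$, one expects $(p,\u,\H,\theta)\to(0,\w,\B,\vartheta)$, where
\begin{align}
&\partial_t\vartheta+\w\cdot\nabla\vartheta=\dv\w=\tfrac{\bar\kappa}2\Delta e^\vartheta,\label{l1}\\
&e^{-\vartheta}(\partial_t\w+\w\cdot\nabla\w)+\nabla\pi=(\cu\B)\times\B+\dv\bar\Psi(\w),\label{l2}\\
&\partial_t\B-\cu(\w\times\B)=\bar\nu\Delta\B,\qquad\dv\B=0,\label{l3}
\end{align}
and $\bar\Psi$ is the stress with coefficients $\bar\mu,\bar\lambda$.

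Jiang, Ju, Li and Xin \cite[Theorem 1.1]{JJLX} justified this limit for general data when $\bar\mu$, $\bar\nu$ and $\bar\kappa$ are all positive. They pointed out in \cite[Remark 1.2]{JJLX} that their method breaks down as soon as one of the three vanishes. Our aim is to treat the whole range of coefficients.

Fix $c_*>0$ and $\bar\theta\in\R$. We call the parameters \emph{admissible} if
\[
0<\epsilon\le1,\qquad \mu,\ 2\mu+3\lambda,\ \nu,\ \kappa\in[0,c_*].
\]
Put $\beta=2\mu+\lambda$, so that $\mu\le\beta$ and $|\lambda|\le\beta$. We write $\|\cdot\|_k$ for the norm of $H^k(\R^3)$ and set
\begin{align*}
\|(p,\u,\H,\theta)\|_{s,T}^2:={}&\sup_{[0,T]}\|(p,\u,\H,\theta-\bar\theta)\|_s^2\\
&+\int_0^T\big(\mu\|\nabla\u\|_s^2+\beta\|\dv\u\|_s^2+\nu\|\nabla\H\|_s^2+\kappa\|\nabla\theta\|_s^2\big)\dd t .
\end{align*}
A solution on $[0,T]$ always means one for which this quantity is finite and $(p,\u,\H,\theta-\bar\theta)\in C([0,T];L^2)$. Our main result is the following.

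\begin{thm}\label{main}
Let $s>5/2$ be real and $M_0>0$. There are $T_0>0$ and $M_1>0$, depending only on $s$, $M_0$, $\bar\theta$ and $c_*$, such that for all admissible parameters and all data with
\begin{equation}\label{data}
\|(p_\ini,\u_\ini,\H_\ini)\|_s+\|\theta_\ini-\bar\theta\|_{s+1}\le M_0,
\end{equation}
the problem \eqref{e1}--\eqref{e5} has a unique solution on $[0,T_0]$, and
\[
\|(p,\u,\H,\theta)\|_{s,T_0}\le M_1 .
\]
\end{thm}

By a \emph{strong solution} of \eqref{l1}--\eqref{l3} on $[0,T]$ we mean one with
\begin{gather*}
(\w,\B,\vartheta-\bar\theta)\in L^\infty(0,T;H^s),\qquad\partial_t\w\in L^2(0,T;H^{s-1}),\\
(\bar\mu\nabla\w,\bar\nu\nabla\B,\bar\kappa\nabla^2\vartheta)\in L^2(0,T;H^s).
\end{gather*}
The uniformly local Sobolev spaces $H^k_\ul$ are recalled in Section 2. They embed in $H^k_{\rm loc}$, and in $W^{1,\infty}(\R^3)$ if $k>5/2$.

\begin{thm}\label{limit}
Let $s>5/2$. Consider admissible parameters such that $(\mu^\epsilon,\lambda^\epsilon,\nu^\epsilon,\kappa^\epsilon)\to(\bar\mu,\bar\lambda,\bar\nu,\bar\kappa)$ as $\epsilon\to0$. Assume that the data satisfy \eqref{data} and that
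\begin{equation}\label{cdata}
\big(\cu(e^{-\theta^\epsilon_\ini}\u^\epsilon_\ini),\H^\epsilon_\ini,\theta^\epsilon_\ini-\bar\theta\big)\to
\big(\cu(e^{-\vartheta_0}\u_0),\B_0,\vartheta_0-\bar\theta\big)\quad\text{in }L^2,
\end{equation}
with $\u_0\in H^s$. Let $\w_0\in H^s$ be the solution of
\begin{equation}\label{w0}
\dv\w_0=\tfrac{\bar\kappa}2\Delta e^{\vartheta_0},\qquad\cu(e^{-\vartheta_0}\w_0)=\cu(e^{-\vartheta_0}\u_0).
\end{equation}
Then \eqref{l1}--\eqref{l3} has a unique maximal strong solution with data $(\w_0,\B_0,\vartheta_0)$, whose lifespan $T^*$ is at least $T_0$. For every $T<T^*$ and all sufficiently small $\epsilon$, the solution of \eqref{e1}--\eqref{e5} exists on $[0,T]$, and $\|(p^\epsilon,\u^\epsilon,\H^\epsilon,\theta^\epsilon)\|_{s,T}$ is bounded independently of $\epsilon$. Moreover, for $0\le s'<s$ and $1\le q<\infty$,
\begin{equation}\label{conv}
\begin{aligned}
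(\H^\epsilon-\B,\theta^\epsilon-\vartheta)&\to0&&\text{in }C([0,T];H^{s'}),\\
(p^\epsilon,\u^\epsilon-\w)&\to0&&\text{in }L^q(0,T;H^{s'}_\ul).
\end{aligned}
\end{equation}
\end{thm}

The exponent $s+1$ in \eqref{data} cannot be lowered.

\begin{prop}\label{sharp}
Fix $s>5/2$, $\kappa>0$, and data with $(p_\ini,\u_\ini,\H_\ini,\theta_\ini-\bar\theta)\in H^s$. Suppose that, for some $T>0$ and some admissible sequence with this $\kappa$ and $\epsilon\to0$, there are solutions with $(p,\u,\H,\theta-\bar\theta)$ bounded in $L^\infty(0,T;H^s)$. Then $\theta_\ini-\bar\theta\in H^{s+1}$.
\end{prop}

Let us comment on the proofs. The first step is to compare $\theta$ with the solution $\sigma$ of the \emph{limit} temperature equation driven by the \emph{compressible} velocity,
\[
D\sigma=\tfrac\kappa2\Delta e^\sigma .
\]
We show that $\tau=(\theta-\sigma)/\epsilon$ is bounded in $H^s$. In the unknowns $p-\tau$, $\tau$ and $\u-\frac\kappa2\nabla e^\sigma$ the singular operator is skew-symmetric and heat conduction is dissipative. This merges the two symmetrizations that Alazard \cite{A06} used separately.

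When $\mu$ and $\nu$ are small, the highest order magnetic terms must cancel. At the same time, the singular terms force one to differentiate with powers of $-\dv(e^\theta\nabla)$ and to use a weighted vorticity, as M\'etivier and Schochet \cite{MS01} did. We meet both requirements by measuring the divergence, the vorticity and the current in one inner product, built from a fractional power of that operator. One term survives the cancellation. It contains $s$ derivatives of $\zeta=\rho^{-1}\H\cdot\nabla\sigma$. For ideal MHD, Ju, Wang and Zhang \cite{JWZ} handled the corresponding term by observing that the derivative of the entropy along $\rho^{-1}\H$ is transported. That conservation law is destroyed by resistivity and by heat conduction. We prove instead a uniform $H^s$ bound for $(1-(\nu+\kappa)\Delta)^{-1/2}\zeta$, and the available dissipation makes up for the smoothing factor. A cross term of the type introduced in \cite{MN,Ka} supplies the thermal damping of sound that closes the estimates.

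For the convergence we use the idea of \cite{MS01} that sound escapes if the frozen acoustic operator has no nonzero eigenvalue. We implement it with the RAGE theorem, as was done for other singular limits in \cite{FGN,FKNZ}, and we exclude eigenvalues by a theorem of Koch and Tataru \cite{KT}.

\begin{rem}
In \cite{JJLX}, $s\ge4$ is an integer and $\epsilon$ is small. Besides \eqref{data}, it is assumed there that $\epsilon(p_\ini,\u_\ini,\H_\ini)$ is bounded in $H^{s+1}$, and that $\epsilon^2(p_\ini,\u_\ini,\H_\ini)$ and $\epsilon(\theta_\ini-\bar\theta)$ are bounded in $H^{s+2}$. Convergence is obtained locally in space and for a short time, provided that $p^\epsilon_\ini\to0$ and, for some $\gamma>0$,
\[
|\theta^\epsilon_\ini-\bar\theta|\le C|x|^{-1-\gamma},\qquad|\nabla\theta^\epsilon_\ini|\le C|x|^{-2-\gamma}.
\]
None of these conditions is needed here. We do not claim the additional higher order bounds that \cite{JJLX} derives from its stronger hypotheses, nor a rate of convergence.
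\end{rem}

\begin{rem}
The theorems include heat conducting flows without viscosity, without resistivity, or without both. They also include every joint limit in which some or all of the coefficients vanish with $\epsilon$, at unrelated rates.
\end{rem}

We briefly review the closest other results. For ill-prepared data and large entropy variations, the Euler equations were treated in \cite{MS01}. Alazard \cite{A06} obtained estimates for the full Navier--Stokes equations that are uniform in the Mach, Reynolds and P\'eclet numbers, for general equations of state; Theorem \ref{main} gives this kind of uniformity in the presence of a magnetic field. For the Navier--Stokes equations with boundaries, see \cite{Sun,GJJO}. Jiang, Ju and Li studied the full MHD equations with small temperature variations \cite{JJL1}, and flows with large entropy variations but no heat conduction, in the non-resistive case \cite{JJL2} and in the ideal case \cite{JJL3}. Ideal flows with general data were also considered in \cite{MW} in $\R^3$ and in \cite{JWZ} in a half-space. Ou and Yang \cite{OY} treated viscous, heat conducting, non-resistive flows in bounded domains. To our knowledge, bounds uniform in all the coefficients were not known for MHD with ill-prepared data and large temperature variations.

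Section 2 introduces the adapted inner products, reformulates the system and states the a priori estimate. Section 3 proves that estimate and Theorem \ref{main}. Section 4 contains the proofs of Theorem \ref{limit} and Proposition \ref{sharp}.

\section{Preliminary}

Let $\Lambda=(1-\Delta)^{1/2}$ and $\langle f,g\rangle_k=\int\Lambda^kf\cdot\Lambda^kg\dd x$. The norm of $L^\infty(\R^3)$ is $\|\cdot\|_\infty$. Norms of tuples are Euclidean sums, and repeated indices are summed. Fix $\chi\in C_c^\infty(\R^3)$ equal to one on the unit ball. The space $H^k_\ul$ of \cite{K75} has the norm
\[
\|f\|_{k,\ul}=\sup_{z\in\R^3}\|\chi(\cdot-z)f\|_k .
\]
For $k>3/2$ it is an algebra, stable under composition with smooth functions and contained in $L^\infty$. We use the following standard inequalities, in which $\Phi$ is smooth:
\begin{align}
&\|fg\|_k\le C\|f\|_{l,\ul}\|g\|_k&&(l>3/2,\ |k|\le l),\label{mult}\\
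&\|fg\|_k\le C(\|f\|_\infty\|g\|_k+\|g\|_\infty\|f\|_k)&&(k\ge0),\label{moser}\\
&\|\Phi(f)-\Phi(0)\|_k\le C(\|f\|_\infty)\|f\|_k&&(k\ge0),\label{comp}\\
&\|[\Lambda^k,f]g\|_0\le C(\|\nabla f\|_\infty\|g\|_{k-1}+\|g\|_\infty\|f\|_k)&&(k\ge1),\label{KP}\\
&\|f\|_{k,\ul}\le C\|f\|_{0,\ul}^{1-k/l}\|f\|_l^{k/l}&&(0\le k\le l).\label{interp}
\end{align}
Inequality \eqref{mult} follows from $H^l\cdot H^k\subset H^k$ and $\|g\|_k^2\simeq\int\|\chi(\cdot-z)g\|_k^2\dd z$. Inequality \eqref{KP} is due to Kato and Ponce \cite{KP}.

Given a smooth function $\theta$ which is bounded with all its derivatives, put
\[
b=e^\theta,\qquad L=-\dv(b\nabla),\qquad G=1+L,\qquad(f\,|\,g)_k=\langle G^kf,g\rangle_0 .
\]
On vector fields these operators act componentwise.

\begin{lem}\label{ip}
Let $m>5/2$. Let $\theta$, $\log\alpha$ and the vector field $\bc$ be bounded with all their derivatives, and let $X=\bc\cdot\nabla$. There is $K$, depending only on $m$, $k$ and an upper bound for $\|(\theta,\log\alpha)\|_{m,\ul}$, such that for $f,g\in\bigcap_lH^l$,
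\begin{align}
&K^{-1}\|f\|_k^2\le(f\,|\,f)_k\le K\|f\|_k^2&&(-1\le k\le m+1),\label{i1}\\
&|(f\,|\,g)_k|\le K\|f\|_{k-1}\|g\|_{k+1}&&(0\le k\le m),\label{i2}\\
&|(Xf\,|\,g)_k+(f\,|\,Xg)_k|\le K\|\bc\|_{m,\ul}\|f\|_k\|g\|_k&&(-1\le k\le m),\label{i3}\\
&-(\alpha\Delta f\,|\,f)_k\ge K^{-1}\|f\|_{k+1}^2-K\|f\|_k^2&&(0\le k\le m),\label{i4}\\
&(\alpha f\,|\,f)_k\ge K^{-1}\|f\|_k^2-K\|f\|_{k-1}^2&&(1\le k\le m).\label{i5}
\end{align}
If $\theta$ and $f$ depend smoothly on $t$, then for $-1\le k\le m$,
\begin{equation}\label{i6}
\Big|\ddt(f\,|\,f)_k-2(\partial_tf\,|\,f)_k\Big|\le K\|\partial_tb\|_{m-1,\ul}\|f\|_k^2 .
\end{equation}
\end{lem}

\begin{proof}
The equivalence \eqref{i1} is clear for $k=0,1$, and follows for $|k|\le1$ by interpolation and duality. For $1<k\le m+1$, \eqref{mult} and the identity $-\Delta f=b^{-1}Lf+\nabla\theta\cdot\nabla f$ give
\[
\|Gf\|_{k-2}\le K\|f\|_k,\qquad\|f\|_k\le K(\|Gf\|_{k-2}+\|f\|_{k-1}).
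\]
Since $(f\,|\,f)_{k-1}\le(f\,|\,f)_k=(Gf\,|\,Gf)_{k-2}$, we obtain \eqref{i1} by induction. The Cauchy--Schwarz inequality then gives \eqref{i2}.

A direct computation shows that
\begin{equation}\label{XG}
[X,G]f=-\dv\big((Xb)\nabla f\big)+\partial_ic_l\,\partial_l(b\partial_if)+\partial_i(b\,\partial_ic_l\,\partial_lf).
\end{equation}
By \eqref{mult},
\begin{equation}\label{XG2}
\|[X,G]f\|_{k-2}\le K\|\bc\|_{m,\ul}\|f\|_k\qquad(1\le k\le m).
\end{equation}
Let $|k|\le1$. The expression to be bounded in \eqref{i3} is
\[
\langle[G^k,X]f,g\rangle_0-\langle G^kf,(\dv\bc)g\rangle_0 .
\]
The second term is controlled by \eqref{mult} and \eqref{i1}. For $k=0,\pm1$ the first is controlled by \eqref{XG2}. For $0<|k|<1$, the resolvent formula for $G^k$ gives
\[
[G^k,X]=C_k\int_0^\infty z^k(G+z)^{-1}[X,G](G+z)^{-1}\dd z ,
\]
and by the spectral theorem
\[
\int_0^\infty z^k\|G^{1/2}(G+z)^{-1}f\|_0^2\dd z=C_k'\,(f\,|\,f)_k .
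\]
Thus the bound $[X,G]:H^1\to H^{-1}$ in \eqref{XG2} and the Cauchy--Schwarz inequality prove \eqref{i3} for $|k|\le1$. For $1<k\le m$ we write
\[
(Xf\,|\,g)_k=(XGf\,|\,Gg)_{k-2}-([X,G]f\,|\,Gg)_{k-2}
\]
and use induction and \eqref{XG2}. The same argument, with $[\partial_t,G]=-\dv(\partial_tb\,\nabla)$ in place of $[X,G]$, proves \eqref{i6}.

Next, $\alpha\Delta=X_iX_i-\frac12\nabla\alpha\cdot\nabla$ with $X_i=\sqrt\alpha\,\partial_i$. By \eqref{i3}, \eqref{i2} and \eqref{mult},
\[
-(\alpha\Delta f\,|\,f)_k\ge(X_if\,|\,X_if)_k-K\|f\|_k\|f\|_{k+1}.
\]
As $\|\partial_if\|_k\le K\|X_if\|_k$, this gives \eqref{i4}. Finally, $G(\alpha f)=-\alpha b\Delta f+f_1$, where
\[
f_1=\alpha f-\nabla(\alpha b)\cdot\nabla f-\dv(bf\nabla\alpha),\qquad\|f_1\|_{k-2}\le K\|f\|_{k-1}.
\]
Hence \eqref{i5} follows from \eqref{i4} and \eqref{i2} at the level $k-1$.
\end{proof}

We now add to \eqref{e1}--\eqref{e4} the equation
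\begin{equation}\label{sig}
D\sigma=h:=\tfrac\kappa2\Delta e^\sigma ,
\end{equation}
and introduce
\[
\tau=\frac{\theta-\sigma}\epsilon,\quad r=p-\tau,\quad\v=\u-\frac\kappa2\nabla e^\sigma,\quad a=\rho^{-1}=e^{\sigma-\epsilon r},\quad\J=\cu\H .
\]
Then $\dv\v=\dv\u-h$. Expanding $\Delta(e^\sigma e^{\epsilon\tau})$, we find
\[
\kappa e^{-\epsilon p}\Delta e^\theta=2he^{-\epsilon r}-\epsilon\kappa e^{-\epsilon p}L\tau+\epsilon\kappa a\nabla\sigma\cdot\nabla\tau .
\]
Therefore \eqref{e1}, \eqref{e4} and \eqref{e2} become
\begin{align}
&Dr+\epsilon^{-1}\dv\v=0,\label{r}\\
&D\tau+\epsilon^{-1}\dv\v=-\kappa e^{-\epsilon p}L\tau+F,\label{tau}\\
&D\v+\epsilon^{-1}b\nabla(r+\tau)=a\big[\J\times\H+\dv\Psi(\u)\big]-\tfrac\kappa2D\nabla e^\sigma,\label{v}
\end{align}
where
\[
F=2h\,\frac{e^{-\epsilon r}-1}\epsilon+\kappa a\nabla\sigma\cdot\nabla\tau+\epsilon e^{-\epsilon p}Q .
\]

A solution of \eqref{e1}--\eqref{e4}, \eqref{sig} is called \emph{regular} if the parameters are admissible, the numbers $\mu$, $2\mu+3\lambda$, $\nu$, $\kappa$ are positive, and $(p,\u,\H,\theta-\bar\theta,\sigma-\bar\theta)$ is a smooth function of $t$ with values in every $H^k$. For such parameters the system couples a transport equation for $\log\rho$ with a strongly parabolic system. By the classical theory \cite{VH,Ka}, data in $\bigcap_kH^k$ generate a unique regular solution, which continues as long as its $H^4$ norm stays bounded. We prove our estimates for regular solutions and reach the general case by approximation.

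Set $\eta=\sqrt{\mu+\kappa}$, $\ell=\sqrt{\nu+\kappa}$ and
\[
\zeta=a\H\cdot\nabla\sigma,\qquad y=(1-\ell^2\Delta)^{-1}\zeta,\qquad Z=(y,\ell\nabla y).
\]
Thus $\|Z\|_s^2=\langle\zeta,y\rangle_s\le\|\zeta\|_s^2$. We collect the quantities to be estimated in
\[
V_1=(r,\tau,\u,\H,\sigma-\bar\theta,\eta\nabla\sigma,Z),\qquad
V_2=(\sqrt\mu\,\nabla\u,\sqrt\beta\dv\u,\sqrt\nu\,\nabla\H,\sqrt\kappa\,\nabla\tau),
\]
and define
\begin{gather*}
N=\|V_1\|_s,\qquad S_0=\kappa\|\nabla^2\sigma\|_s+\sqrt\kappa\,\|\nabla Z\|_s,\qquad S_1=\|V_2\|_s,\\
\OO(T)=\sup_{[0,T]}N+\Big\{\int_0^T(S_0^2+S_1^2)\dd t\Big\}^{1/2},\qquad A_i=\|V_i\|_{m,\ul}\quad(i=1,2).
\end{gather*}
Clearly $\|(p,\u,\H,\theta)\|_{s,T}\le C\OO(T)$. The key estimate is as follows.

\begin{prop}\label{apriori}
Let $m>5/2$ and $m\le s\le m+1$. There is a continuous increasing function $\mathcal C$, depending only on $m,s,\bar\theta,c_*$, such that every regular solution on $[0,T]$ with
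\begin{equation}\label{A0}
\sup_{[0,T]}\|(\sigma,\epsilon r,\epsilon\tau)\|_{m,\ul}\le A_0
\end{equation}
satisfies
\begin{equation}\label{key}
\OO(T)\le\mathcal C(A_0,N(0))\exp\Big\{\int_0^T\mathcal C(A_0,A_1)(1+A_2^2)\dd t\Big\}.
\end{equation}
\end{prop}

Only uniformly local norms occur in the exponent. Dispersing sound waves are small in these norms, and this will allow us to reach the time $T^*$.

\section{Uniform estimates}

We work under the hypotheses of Proposition \ref{apriori}. Constants denoted by $C$ depend only on $m,s,\bar\theta,c_*$. Those denoted by $K$ may also depend on $A_0$, and $C_A$ is an increasing function of $A_0$ and $A_1(t)$. None of them depends on $\epsilon,\mu,\lambda,\nu,\kappa$.

Put $\delta=\epsilon\sqrt\kappa$ and
\[
\M=(1-\delta^2\Delta)^{-1},\qquad[f]_k=\sqrt\kappa\,\|\M^{1/2}f\|_{k+1},\qquad d=\dv\u-\M h .
\]
Comparing symbols, we have
\begin{gather}
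\sqrt\kappa\,\|\M f\|_{k+1}+\epsilon^{-1}\|(1-\M)f\|_k\le2[f]_k,\qquad[\epsilon f]_k\le C\|f\|_k,\label{M1}\\
\delta\|\M f\|_{k+1}+\delta^{-1}\|(1-\M)f\|_{k-1}\le C\|f\|_k .\label{M2}
\end{gather}
The operators $\M$ and $\delta\nabla\M$ are bounded on $L^\infty$ uniformly in $\delta$, because their kernels are dilates of integrable functions. We set
\[
S_2=[p]_s+[d]_{s-1},\qquad S=S_0+S_1+S_2,\qquad\RR=C_A(1+A_2)N(N+S).
\]
Terms bounded by $\RR$ will be acceptable errors.

Since $m\ge s-1$, \eqref{mult} shows that smooth functions of $(\sigma,\epsilon r,\epsilon\tau)$ are multipliers of $H^{s-1}$ and $H^{s-2}$ with norm at most $K$, and that their gradients are such multipliers of $H^{s-2}$. The same holds for smooth functions of $V_1$, with $C_A$ in place of $K$. We use this without further mention. From \eqref{moser}, \eqref{comp} and $\dv\Psi(\u)=\beta\nabla\dv\u-\mu\cu\cu\u$ we get
\begin{align}
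&\|h\|_s\le K(S_0+N),\qquad\|h\|_{s-1}\le KN,\qquad\|h\|_{m-1,\ul}\le C_A,\label{bh}\\
&\|F\|_s\le C_A(N+S),\qquad\|F\|_{s-1}\le C_AN,\qquad\|F\|_{m-1,\ul}\le C_A,\label{bF}\\
&\|\dv\Psi(\u)\|_{s-1}\le CS_1,\qquad\|\dv\Psi(\u)\|_\infty\le CA_2,\label{bPsi}\\
&\|Lf\|_{s-2}\le K\|f\|_s,\qquad\|Lf\|_{s-1}\le K\|\nabla f\|_s+KN\|\nabla f\|_\infty .\label{bL}
\end{align}
By \eqref{sig} and \eqref{tau}, $D\theta=2h-\dv\u+\epsilon(F-\kappa e^{-\epsilon p}L\tau)$. Hence
\begin{equation}\label{bb}
\|\partial_tb\|_{m-1,\ul}\le C_A(1+A_2),\qquad\|\partial_tb\|_{s-1}\le C_A(N+S).
\end{equation}
Since $\partial_th=\frac\kappa2\Delta(e^\sigma h-\u\cdot\nabla e^\sigma)$ and $\sqrt\kappa\,\|\nabla\sigma\|_s\le N$,
\begin{equation}\label{bht}
\|\partial_th\|_{s-2}\le\sqrt\kappa\,(KS_0+C_AN).
\end{equation}
Finally, \eqref{KP} implies, for $\alpha=e^\sigma$ or $\alpha=b$,
\begin{equation}\label{gar}
\langle\alpha f,f\rangle_s\ge K^{-1}\|f\|_s^2-K\big(\|f\|_{s-1}^2+N^2\|f\|_\infty^2\big).
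\end{equation}

\subsection{$H^s$-estimates on $(\sigma,\eta\nabla\sigma,Z)$}

\begin{lem}\label{L0}
The function $E_0=\|(\sigma-\bar\theta,\eta\nabla\sigma,Z)\|_s^2$ satisfies
\[
\ddt E_0+K^{-1}S_0^2\le\RR .
\]
\end{lem}

\begin{proof}
By \eqref{KP} and an integration by parts, every component $f$ of $V_1$ satisfies
\begin{equation}\label{tr}
|\langle\u\cdot\nabla f,f\rangle_s|\le C_AN^2 .
\end{equation}
With \eqref{sig} and \eqref{bh}, this gives $\ddt\|\sigma-\bar\theta\|_s^2\le\RR$.

Let $\Y=a\H$. Since $Da=a\dv\u$, we have $D\Y=\Y\cdot\nabla\u+\nu a\Delta\H$. Therefore $D\zeta=\Y\cdot\nabla h+\nu a\Delta\H\cdot\nabla\sigma$, that is,
\begin{equation}\label{zeta}
D\zeta-\tfrac\kappa2\Delta(e^\sigma\zeta)=\kappa g_1+\nu g_2,
\end{equation}
where
\[
g_1=-\tfrac12\Delta\Y\cdot\nabla e^\sigma-\partial_i\Y\cdot\nabla\partial_ie^\sigma,\qquad g_2=a\Delta\H\cdot\nabla\sigma .
\]
We take the $H^s$ product of \eqref{zeta} with $y$ and use $\zeta=y-\ell^2\Delta y$. The time derivative gives $\frac12\ddt\|Z\|_s^2$. The transport term is
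\[
\langle\u\cdot\nabla\zeta,y\rangle_s=\langle\u\cdot\nabla Z,Z\rangle_s+\langle\partial_i\u\cdot\nabla(\ell\partial_iy),\ell y\rangle_s .
\]
It is bounded by $C_AN^2$, by \eqref{tr} and because the last two factors are bounded by $C_AN$ in $H^{s-1}$ and $H^{s+1}$, respectively. For the diffusion term we have
\begin{align*}
-\kappa\langle\Delta(e^\sigma\zeta),y\rangle_s
&=\kappa\langle e^\sigma\nabla y,\nabla y\rangle_s+\kappa\langle e^\sigma\ell\Delta y,\ell\Delta y\rangle_s+\kappa\langle y\nabla e^\sigma,\nabla y\rangle_s\\
&\ge K^{-1}\kappa\|\nabla Z\|_s^2-C_AN^2,
\end{align*}
by \eqref{gar} and $\sqrt\kappa\,\|y\nabla e^\sigma\|_s\le C_AN$. The sources satisfy
\[
\|g_1\|_{s-2}\le C_AN,\qquad\sqrt\nu\,\|g_2\|_{s-1}\le C_A(S_1+A_2N).
\]
The choice of $\ell$ ensures that
\begin{equation}\label{yb}
\kappa\|y\|_{s+2}\le C(N+S_0),\qquad\sqrt\nu\,\|y\|_{s+1}\le CN .
\end{equation}
Hence $|\langle\kappa g_1+\nu g_2,y\rangle_s|\le\RR$, and so $\ddt\|Z\|_s^2+K^{-1}\kappa\|\nabla Z\|_s^2\le\RR$.

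The function $f=\eta\partial_i\sigma$ solves $Df-\frac\kappa2\Delta(e^\sigma f)=-\eta\,\partial_i\u\cdot\nabla\sigma$. We treat the left side as above, with $\ell$ replaced by $0$. The right side contributes at most
\[
\mu\|\partial_i\u\cdot\nabla\sigma\|_s\|\nabla\sigma\|_s+\kappa\|\partial_i\u\cdot\nabla\sigma\|_{s-1}\|\nabla\sigma\|_{s+1}\le\RR .
\]
Thus $\ddt\|\eta\nabla\sigma\|_s^2+K^{-1}\kappa\eta^2\|\nabla^2\sigma\|_s^2\le\RR$. Since $\eta^2\ge\kappa$, the lemma follows.
\end{proof}

\subsection{$H^s$-estimates on $(r,\tau,\u,\H)$}

Define
\[
\omega=e^\sigma\cu(e^{-\sigma}\u)=\cu\u-\nabla\sigma\times\u,\qquad\bj=\sqrt a\,\J,\qquad\bc=\sqrt a\,\H,
\]
and $g=\epsilon^{-1}(1-\M)h$. We denote by $\TT$ any finite sum of products of a smooth function of $(\epsilon,\sigma,r,\tau,\u,\H)$ with two first order spatial derivatives of $(\sigma,r,\tau,\u,\H)$. By \eqref{moser}, $\|\TT\|_{s-1}\le C_AN$. We claim that
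\begin{align}
Dr+\epsilon^{-1}d&=g,\label{s1}\\
D\tau+\epsilon^{-1}d&=g-\kappa e^{-\epsilon p}L\tau+F,\label{s2}\\
Dd-\epsilon^{-1}Lp&=\bc\cdot\cu\bj+\beta a\Delta\dv\u-\M\partial_th+F_1,\label{s3}\\
D\omega&=\bc\cdot\nabla\bj+\mu a\Delta\cu\u+F_2,\label{s4}\\
D\bj&=\bc\cdot\nabla\omega+\bc\times\nabla d+\nu\sqrt a\,\Delta\J+a^{-1/2}\nabla\zeta\times\u+F_3,\label{s5}
\end{align}
with
\begin{align*}
F_1&=\nabla a\cdot\dv\Psi(\u)-\u\cdot\nabla\M h+\TT,\\
F_2&=-\epsilon a\nabla r\times\dv\Psi(\u)+\u\times\nabla h+\TT,\\
F_3&=\bc\times\nabla\M h+\TT .
\end{align*}
The first two equations are \eqref{r} and \eqref{tau}. Equation \eqref{s3} is the divergence of \eqref{e2}, because $a\J\times\H=\bj\times\bc$ and $\dv(\bj\times\bc)=\bc\cdot\cu\bj+\TT$. For \eqref{s4} we use
\[
D\omega=e^\sigma\cu(e^{-\sigma}D\u)+\u\times\nabla h+\TT .
\]
Here $\cu(\bj\times\bc)=\bc\cdot\nabla\bj+\TT$ since $\dv\J=0$, and the pressure contributes
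\[
-\epsilon^{-1}e^\sigma\cu(e^{\epsilon\tau}\nabla p)=-b\nabla\tau\times\nabla p=\TT .
\]
The curl of \eqref{e3} gives
\[
D\bj=\bc\cdot\nabla\cu\u+\bc\times\nabla\dv\u+\nu\sqrt a\,\Delta\J+\TT .
\]
This is \eqref{s5}, because $\bc\cdot\nabla(\nabla\sigma\times\u)=a^{-1/2}\nabla\zeta\times\u+\TT$. By \eqref{bh} and \eqref{bPsi},
\begin{equation}\label{bFi}
\|(F_1,F_2,F_3)\|_{s-1}\le C_A\big((1+A_2)N+S\big),\qquad\|F_1\|_{s-2}\le C_AN .
\end{equation}

In this subsection $(\cdot\,|\,\cdot)$ stands for $(\cdot\,|\,\cdot)_{s-1}$. Let
\begin{align*}
E_1={}&\int\big(r^2+\tau^2+b^{-1}|\v|^2+|\H|^2\big)\dd x\\
&+(r\,|\,Lr)+(\tau\,|\,L\tau)+(d\,|\,d)+(\omega\,|\,\omega)+(\bj\,|\,\bj).
\end{align*}
By \eqref{i1} and the spectral theorem,
\begin{equation}\label{E1}
K^{-1}\big(\|(r,\tau,\H)\|_s^2+\|\v\|_0^2+\|(d,\omega)\|_{s-1}^2\big)\le E_1\le C_AN^2 .
\end{equation}

\begin{lem}\label{L1}
We have
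\[
\ddt E_1+K^{-1}S_1^2\le KS_0S+\RR .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the time derivative.} The right sides of \eqref{r}--\eqref{v}, and $D\H$, are bounded in $L^2$ by $C_AN$. The singular terms cancel in the $L^2$ energy identity. By \eqref{bb}, the derivative of the integral in $E_1$ is therefore at most $\RR$.

For $f=d,\omega,\bj$, \eqref{i3}, \eqref{i6} and \eqref{bb} give $\frac12\ddt(f\,|\,f)\le(Df\,|\,f)+\RR$. For $f=r,\tau$ we write
\[
(f\,|\,Lf)=(Gf\,|\,Gf)_{s-2}-(f\,|\,f)_{s-1}
\]
and apply the same three inequalities to both terms. By \eqref{XG}, \eqref{moser} and \eqref{bb},
\[
\|[D,G]f\|_{s-2}\le C_A\big((1+A_2)N+S\big).
\]
Hence $\frac12\ddt(f\,|\,Lf)\le(Df\,|\,Lf)+\RR$. Altogether,
\[
\frac12\ddt E_1\le(Dr\,|\,Lr)+(D\tau\,|\,L\tau)+(Dd\,|\,d)+(D\omega\,|\,\omega)+(D\bj\,|\,\bj)+\RR .
\]
We insert \eqref{s1}--\eqref{s5}. By \eqref{i2}, \eqref{bF} and \eqref{bFi}, the terms with $F,F_1,F_2,F_3$ are at most $\RR$.

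\emph{Step 2: cancellations.} As $r+\tau=p$, the singular terms add up to
\[
-\epsilon^{-1}(d\,|\,Lp)+\epsilon^{-1}(Lp\,|\,d)=0 .
\]
Let $X_1,X_2,X_3$ be the components of $\bc\times\nabla$, so that $\bc\cdot\cu\bj=X_lj_l$. The first order magnetic terms are
\[
\big\{(X_lj_l\,|\,d)+(j_l\,|\,X_ld)\big\}+\big\{(\bc\cdot\nabla\bj\,|\,\omega)+(\bj\,|\,\bc\cdot\nabla\omega)\big\}.
\]
By \eqref{i3} they are bounded by $C_AN^2$.

\emph{Step 3: dissipation.} We have
\begin{gather*}
\|\dv\u-d\|_s\le K(S_0+N),\qquad\sqrt\mu\,\|\cu\u-\omega\|_s\le C_AN,\\
\|\sqrt a\,\Delta\J-\Delta\bj\|_{s-2}+\|\sqrt a\,\nabla\J-\nabla\bj\|_{s-1}+\|L\tau+b\Delta\tau\|_{s-1}\le C_AN .
\end{gather*}
Together with \eqref{i2}, \eqref{i4}, \eqref{i5} and Young's inequality, these bounds give
\begin{align*}
\beta(a\Delta\dv\u\,|\,d)&\le-K^{-1}\beta\|\dv\u\|_s^2+K(S_0^2+N^2),\\
\mu(a\Delta\cu\u\,|\,\omega)&\le-K^{-1}\mu\|\cu\u\|_s^2+C_AN^2,\\
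\nu(\sqrt a\,\Delta\J\,|\,\bj)&\le-K^{-1}\nu\|\J\|_s^2+C_AN^2,\\
-\kappa(e^{-\epsilon p}L\tau\,|\,L\tau)&\le-K^{-1}\kappa\|\nabla\tau\|_s^2+C_AN^2 .
\end{align*}
Since $\mu\le\beta$ and $\dv\H=0$, the sum is at most $-K^{-1}S_1^2+KS_0^2+\RR$.

\emph{Step 4: the term with $\zeta$.} We split $\zeta=(y-\kappa\Delta y)-\nu\Delta y$. Using \eqref{i2} for the second part, and then \eqref{yb}, we get
\begin{align*}
|(a^{-1/2}\nabla\zeta\times\u\,|\,\bj)|
&\le C_A\|y-\kappa\Delta y\|_s\|\bj\|_{s-1}+C_A\sqrt\nu\,\|y\|_{s+1}\,\sqrt\nu\,\|\bj\|_s\\
&\le C_A(N+S_0)N+C_AN(N+S_1)\le\RR .
\end{align*}

\emph{Step 5: the terms with $g$ and $\partial_th$.} By \eqref{M2}, \eqref{bh} and \eqref{bht},
\begin{equation}\label{bg}
\kappa^{-1/2}\big(\|g\|_{s-1}+\|\M\partial_th\|_{s-2}\big)+\epsilon\big(\|g\|_s+\|\M\partial_th\|_{s-1}\big)\le KS_0+C_AN .
\end{equation}
By \eqref{M1} and \eqref{bL},
\begin{equation}\label{Lp}
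\sqrt\kappa\,\|L\M p\|_{s-1}+\epsilon^{-1}\|L(1-\M)p\|_{s-2}\le K[p]_s+C_AN .
\end{equation}
Splitting $p$ and $d$ by means of $1=\M+(1-\M)$, we obtain
\begin{align*}
|(g\,|\,Lp)|&\le K\|g\|_{s-1}\|L\M p\|_{s-1}+K\|g\|_s\|L(1-\M)p\|_{s-2},\\
|(\M\partial_th\,|\,d)|&\le K\|\M\partial_th\|_{s-2}\|\M d\|_s+K\|\M\partial_th\|_{s-1}\|(1-\M)d\|_{s-1}.
\end{align*}
By \eqref{bg}, \eqref{Lp} and \eqref{M1}, both are at most $KS_0S_2+\RR$. All terms have now been estimated.
\end{proof}

\subsection{Damping estimates on $(p,d)$}

It remains to control $S_2$. Let $\{f,f'\}=\kappa\langle\M f,f'\rangle_s$. Then $\{f,f\}=[f]_{s-1}^2$ and $|\{f,f'\}|\le[f]_s[f']_{s-2}$.

\begin{lem}\label{L2}
The function $I=\epsilon\{\tau-\frac14p,d\}$ satisfies $|I|\le KE_1$ and
\[
\ddt I+K^{-1}S_2^2\le K(S_0^2+S_1^2)+\RR .
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{M1} and \eqref{E1}. We write \eqref{s1}--\eqref{s3} as
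\[
\epsilon\partial_t\tau=-d+\epsilon f_1,\qquad\epsilon\partial_tp=-2d+\epsilon f_2,\qquad\epsilon\partial_td=Lp+\epsilon f_3 .
\]
By \eqref{bF}, \eqref{bL}, \eqref{bFi} and \eqref{bg},
\[
\|(f_1,f_2)\|_{s-1}+\|f_3\|_{s-2}+[\tau]_s\le W:=K(S_0+S_1)+C_AN .
\]
The second inequality in \eqref{M1} then gives
\[
\ddt I+\frac12[d]_{s-1}^2+\frac14\{p,Lp\}\le W[Lp]_{s-2}+CW(S_2+W).
\]
By the same inequality and \eqref{Lp},
\[
[Lp]_{s-2}\le\sqrt\kappa\,\|L\M p\|_{s-1}+C\epsilon^{-1}\|L(1-\M)p\|_{s-2}\le K[p]_s+C_AN .
\]
In view of Young's inequality, it suffices to prove that
\begin{equation}\label{coer}
\{p,Lp\}\ge K^{-1}[p]_s^2-C_AN^2 .
\end{equation}
Put $\tilde p=\M p$, so that $p=\tilde p-\delta^2\Delta\tilde p$. Integration by parts gives
\[
\{p,Lp\}=\kappa\langle b\nabla\tilde p,\nabla\tilde p\rangle_s+\kappa\langle b\,\delta\Delta\tilde p,\delta\Delta\tilde p\rangle_s+\kappa\langle\delta\Delta\tilde p\,\nabla b,\delta\nabla\tilde p\rangle_s .
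\]
Both $\nabla\tilde p$ and $\delta\Delta\tilde p$ are bounded by $CN$ in $H^{s-1}$ and by $CA_1$ in $L^\infty$. Moreover,
\[
\kappa\|(\nabla\tilde p,\delta\Delta\tilde p)\|_s^2\ge[p]_s^2-\kappa\|p\|_s^2 .
\]
By \eqref{gar}, the first two terms are thus at least $K^{-1}[p]_s^2-C_AN^2$. The third is bounded by
\[
\kappa\|\delta\Delta\tilde p\,\nabla b\|_{s-1}\|\delta\nabla\tilde p\|_{s+1}\le C_AN[p]_s .
\]
This proves \eqref{coer}.
\end{proof}

\subsection{Uniform existence}

\begin{proof}[Proof of Proposition \ref{apriori}]
Choose $\gamma_1=\gamma_1(A_0)>0$ so small that $\gamma_1|I|\le\frac12E_1$ and that Lemmas \ref{L1} and \ref{L2} give
\[
\ddt(E_1+\gamma_1I)+K^{-1}(S_1^2+S_2^2)\le KS_0S+\RR .
\]
Apply Young's inequality to $KS_0S$, and add a large multiple $\gamma_2=\gamma_2(A_0)\ge1$ of the inequality in Lemma \ref{L0}. Then $E=\gamma_2E_0+E_1+\gamma_1I$ satisfies $\ddt E+K^{-1}S^2\le\RR$. One more use of Young's inequality yields
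\begin{equation}\label{dE}
\ddt E+K^{-1}S^2\le C_A(1+A_2^2)N^2 .
\end{equation}

By \eqref{E1}, $K\sqrt E$ controls every component of $N$ except $\|\u\|_s$. It also controls $\|h\|_{s-1}$, hence $\|\u\|_0$ and $\|\dv\u\|_{s-1}$. Furthermore,
\[
\|\cu\u\|_{s-1}\le\|\omega\|_{s-1}+C\|\u\|_\infty\|\nabla\sigma\|_{s-1}+K\|\u\|_{s-1}.
\]
Absorbing the last term by interpolation, we find
\[
N\le K(1+\|\u\|_\infty)\sqrt E .
\]
This has two consequences. First, $N^2\le C_AE$, so that Gronwall's lemma applies to \eqref{dE}. Second, since $\|\u\|_\infty\le C\|\u\|_0^{2/5}\|\u\|_s^{3/5}$, we have $N\le K(1+E)^2$. As $A_1(0)\le CN(0)$, $E(0)$ is bounded in terms of $A_0$ and $N(0)$, and \eqref{key} follows.
\end{proof}

From now on $s>5/2$ is given, and we fix $m$ with $\max\{5/2,s-1\}<m<s$.

\begin{lem}\label{local}
{\rm(i)} A regular solution continues as long as $\OO$ stays bounded.

{\rm(ii)} For each $N_0$ there are $t_0>0$ and $M$, independent of the parameters, such that every regular solution with $N(0)\le N_0$ exists on $[0,t_0]$ and satisfies $\OO(t_0)\le M$.
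\end{lem}

\begin{proof}
(i) Apply Proposition \ref{apriori} with $(m,s)$ replaced by $(s,s+1)$. On a bounded time interval, the corresponding $A_0$, $\sup A_1$ and $\int A_2^2\dd t$ are controlled by $\OO$. Hence the analogue of $\OO$ at the level $s+1$ stays bounded. Repeating the argument bounds the $H^{s+2}$ norm, and $s+2>4$.

(ii) Choose $A_0=A_0(N_0)$ such that $\|(\sigma,\epsilon r,\epsilon\tau)(0)\|_{m,\ul}\le A_0-1$, and let $M=3\,\mathcal C(A_0,N_0)$. Suppose that $\OO(t)\le M$ and $t\le1$. By \eqref{sig}--\eqref{tau}, $\partial_t(\sigma,\epsilon r,\epsilon\tau)$ is bounded in $L^2$ by $C(M)$. By interpolation, $(\sigma,\epsilon r,\epsilon\tau)$ moves by at most $C(M)t^{1-m/s}$ in $H^m$. So \eqref{A0} holds on $[0,t]$ if $t$ is small in terms of $M$. Also $A_1\le CM$ and $A_2\le CN^{s-m}S_1^{1-(s-m)}$. The exponent in \eqref{key} is therefore at most $C(M)t^{s-m}$. For $t\le t_0(M)$ we obtain $\OO(t)\le\frac23M$. Continuity and (i) complete the proof.
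\end{proof}

For the Cauchy problem \eqref{e1}--\eqref{e5} we always choose
\begin{equation}\label{sig0}
\sigma|_{t=0}=\theta_\ini-\frac\epsilon2(1-\epsilon^2\Delta)^{-1}p_\ini .
\end{equation}
Under \eqref{data}, $\sigma(0)-\bar\theta$ is bounded in $H^{s+1}$, and $\tau(0)$, $r(0)$ and $\zeta(0)$ are bounded in $H^s$. Thus
\begin{equation}\label{N0}
N(0)\le N_0=N_0(M_0),\qquad\|\tau(0)-\tfrac12p_\ini\|_0\le\epsilon^2M_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Keep $\epsilon$ fixed. Mollify the data, which preserves \eqref{data} and $\dv\H_\ini=0$, and approximate the coefficients by admissible ones with $\mu,2\mu+3\lambda,\nu,\kappa>0$. By \eqref{N0} and Lemma \ref{local}, the corresponding regular solutions satisfy $\OO(T_0)\le M$, where $T_0$ and $M$ depend only on $s,M_0,\bar\theta,c_*$. Their time derivatives are bounded in $L^\infty(0,T_0;L^2)$. A subsequence therefore converges in $C([0,T_0];H^{s'}_{\rm loc})$ for all $s'<s$. The limit solves \eqref{e1}--\eqref{e5}, is Lipschitz in time with values in $L^2$, and obeys the stated bound by weak lower semicontinuity.

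Uniqueness follows from the usual $L^2$ estimate for the difference of two solutions, in the unknowns $(\epsilon p-\theta,\u,\H,\theta)$. The first order part of \eqref{e1}--\eqref{e4} is symmetrized by the weights $(\epsilon^{-2}e^{\epsilon p},a^{-1},1,\epsilon^{-2}e^{\epsilon p})$. The time derivatives of these weights lie in $L^2(0,T;L^\infty)$. So do $\dv\Psi(\u)$ and $\kappa\Delta\theta$, which multiply the differences of the coefficients in the second order terms. Denoting differences by a prime, the other terms that contain their derivatives are bounded by the $L^2$ norm of the difference times
\[
C\|(\mu\nabla\u',\beta\dv\u',\nu\nabla\H',\kappa\nabla\theta')\|_0 .
\]
They are absorbed by the dissipation, and Gronwall's lemma applies.
\end{proof}

\section{Decay of the acoustic waves and zero Mach number limit}

We begin with the limit system. Let $\PP$ be the Leray projector.

\begin{lem}\label{uniq}
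{\rm(i)} If $\vartheta-\bar\theta\in H^s$ and $k\in\{0,s-1,s\}$, then $\v\mapsto\PP(e^{-\vartheta}\v)$ is an isomorphism of the space of divergence free fields in $H^k$. In particular, a field $\w\in L^2$ is determined by $\dv\w$ and $\cu(e^{-\vartheta}\w)$, and \eqref{w0} has a unique solution in $H^s$.

{\rm(ii)} A strong solution of \eqref{l1}--\eqref{l3} is determined by its initial value.
\end{lem}

\begin{proof}
(i) For $k=0$ this is the Lax--Milgram lemma. If $\PP(e^{-\vartheta}\v)=f\in H^k$, the identity $\cu\v=e^\vartheta\cu f+\nabla\vartheta\times\v$ raises the regularity of $\v$ step by step to $H^k$. For \eqref{w0}, subtract $\frac{\bar\kappa}2\nabla e^{\vartheta_0}\in H^s$ from $\w_0$.

(ii) The field $\v=\w-\frac{\bar\kappa}2\nabla e^\vartheta$ is divergence free. By \eqref{l1},
\begin{equation}\label{reg}
\bar\kappa\nabla\vartheta\in L^\infty(0,T;H^s),\qquad\bar\kappa\,\partial_t\nabla e^\vartheta\in L^2(0,T;H^{s-1}).
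\end{equation}
In particular $\partial_t\v\in L^2(0,T;L^\infty)$. Collecting gradients, we write \eqref{l2} as
\[
e^{-\vartheta}(\partial_t\v+\w\cdot\nabla\v)+\nabla\tilde\pi=\B\cdot\nabla\B+\bar\mu\Delta\v-\tfrac{\bar\kappa}2\big(\dv\w\,\nabla\vartheta+\w\cdot\nabla\nabla\vartheta\big).
\]
Take two solutions with the same data, denote differences by a prime, and put
\[
\mathcal Y=\|(e^{-\vartheta_1/2}\v',\B',\vartheta',\sqrt{\bar\kappa}\,\nabla\vartheta')\|_0^2 .
\]
With constants depending on the two solutions and on the coefficients,
\[
\|\w'\|_0^2\le C\mathcal Y,\qquad\|\nabla(\w'-\v')\|_0\le C\bar\kappa\|\vartheta'\|_2 .
\]
Test the equations for $\v'$, $\B'$ and $\vartheta'$ with $\v'$, $\B'$ and $(1-\bar\kappa\Delta)\vartheta'$. The terms $\B_1\cdot\nabla\B'$ and $\B_1\cdot\nabla\v'$ cancel, and we get
\[
\ddt\mathcal Y+C^{-1}\bar\kappa^2\|\vartheta'\|_2^2\le C(1+\|\partial_t\v_2\|_\infty)\mathcal Y+C\bar\kappa\|\vartheta'\|_2\sqrt{\mathcal Y}.
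\]
Hence $\mathcal Y=0$.
\end{proof}

The decay of sound rests on three known results.
\begin{itemize}
\item[(a)] (Koch and Tataru \cite{KT}.) If $V\in L^2(\R^3)$ is real, $z>0$, and $\psi\in H^1(\R^3)$ solves $-\Delta\psi+V\psi=z\psi$, then $\psi=0$.
\item[(b)] (RAGE theorem \cite[Theorem 5.8]{CFKS}.) Let $\LL$ be skew-adjoint on a Hilbert space, $P_c$ the projection on its continuous subspace, and $\mathcal K$ a compact operator into a Hilbert space. Then
\[
\lim_{R\to\infty}\ \sup_{\|U\|\le1}\frac1R\int_0^R\|\mathcal Ke^{-z\LL}P_cU\|^2\dd z=0 .
\]
\item[(c)] (Strichartz \cite{St}.) $\|e^{\pm iz\sqrt{-\Delta}}f\|_{L^4(\R\times\R^3)}\le C\|f\|_{1/2}$.
\end{itemize}
Fix $\varphi\in C_c^\infty(\R^3)$. For $U=(p,\v)\in L^2$ put
\[
\mathcal GU=(\varphi*p,\varphi*\dv\v),\qquad\LL_\vartheta U=(2\dv\v,e^\vartheta\nabla p).
\]
The map $\mathcal G$ is bounded from $L^2$ to every $H^k$. On its natural domain, $\LL_\vartheta$ is skew-adjoint for the norm whose square is $\int(\frac12|p|^2+e^{-\vartheta}|\v|^2)\dd x$.

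\begin{lem}\label{decay}
If $\vartheta-\bar\theta\in H^s$, then
\[
\Gamma(\vartheta,R):=\sup_{\|U\|_1\le1}\frac1R\int_0^R\|\mathcal Ge^{-z\LL_\vartheta}U\|_\infty\dd z\to0\qquad\text{as }R\to\infty .
\]
\end{lem}

\begin{proof}
Suppose that $\LL_\vartheta(p,\v)=i\xi(p,\v)$ with real $\xi\ne0$. Then $p\in H^1$ and $-2\dv(e^\vartheta\nabla p)=\xi^2p$. Hence $\psi=e^{\vartheta/2}p\in H^1$ solves
\[
-\Delta\psi+V\psi=\tfrac12\xi^2e^{-\bar\theta}\psi,\qquad V=e^{-\vartheta/2}\Delta e^{\vartheta/2}+\tfrac12\xi^2(e^{-\bar\theta}-e^{-\vartheta})\in L^2 .
\]
By (a), $p=0$, and then $\v=0$. So the only eigenvalue of $\LL_\vartheta$ is zero. On its kernel $p=0$ and $\dv\v=0$, so $\mathcal G$ vanishes there.

Let $\|U\|_1\le1$ and $U(z)=(p,\v)(z)=e^{-z\LL_\vartheta}U$. For every $\varrho$, the map $\mathcal G:L^2\to H^2(\{|x|<\varrho\})$ is compact. By (b),
\begin{equation}\label{near}
\frac1R\int_0^R\sup_{|x|\le\varrho}|\mathcal GU(z)|\dd z\to0\quad\text{as }R\to\infty,\text{ uniformly in }U .
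\end{equation}

The weighted norms of $U(z)$ and $\LL_\vartheta U(z)$ are conserved, so $\|U(z)\|_0+\|\nabla p(z)\|_0\le C$. On an interval $[z_0,z_0+R_1]$ we use Duhamel's formula
\[
U(z)=e^{-(z-z_0)\LL_{\bar\theta}}U(z_0)-\int_{z_0}^ze^{-(z-z')\LL_{\bar\theta}}\big(0,(e^\vartheta-e^{\bar\theta})\nabla p(z')\big)\dd z' .
\]
The image of the first term under $\mathcal G$ is a combination of free half-waves whose data are bounded in every $H^k$. By (c) and $W^{1,4}\subset L^\infty$, its $L^\infty$ norm has mean value at most $CR_1^{-1/4}$ on the interval. By finite speed of propagation, the image of the second term is bounded on $\{|x|\ge\varrho\}$ by
\[
CR_1\sup\big\{|e^{\vartheta(x)}-e^{\bar\theta}|:\ |x|\ge\varrho-C(R_1+1)\big\}.
\]
Cover $[0,R]$ by such intervals. By \eqref{near}, $\limsup_{R\to\infty}\Gamma(\vartheta,R)$ is at most the sum of these two bounds. Let $\varrho\to\infty$ and then $R_1\to\infty$.
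\end{proof}

A sequence of regular solutions will be called \emph{approximating} if $\epsilon_n\to0$, the coefficients tend to $(\bar\mu,\bar\lambda,\bar\nu,\bar\kappa)$, and the data satisfy \eqref{data}, \eqref{cdata} and \eqref{sig0}.

\begin{prop}\label{compact}
Suppose that an approximating sequence exists on $[0,T]$ and that $\OO_n(T)$ is bounded. Then \eqref{l1}--\eqref{l3} has a strong solution on $[0,T]$ with data $(\w_0,\B_0,\vartheta_0)$, and \eqref{conv} holds. Moreover $(r_n,\tau_n)\to0$ in $L^2(0,T;H^{s'}_\ul)$ for $0\le s'<s$.
\end{prop}

\begin{proof}
Constants may now depend on $T$ and on the bound for $\OO_n(T)$. By Lemma \ref{uniq}(ii) we may pass to subsequences freely. The field $\Omega=\cu(\u/a)$ satisfies
\begin{equation}\label{Om}
\partial_t\Omega=\cu\big[-\dv(\u\otimes\u/a)+\J\times\H+\dv\Psi(\u)\big].
\end{equation}
Thus $(\sigma_n-\bar\theta,\H_n,\Omega_n)$ is bounded in $L^\infty(0,T;H^s\times H^s\times H^{s-1})$, with time derivative bounded in $L^\infty(0,T;H^{-1})$. This sequence, and any sequence of its spatial translates, is relatively compact in $C([0,T];H^{m}_{\rm loc}\times H^{m}_{\rm loc}\times H^{m-1}_{\rm loc})$.

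\emph{Step 1: uniform convergence of the temperature.} We may assume that $\sigma_n\to\vartheta$ locally uniformly, with $\vartheta-\bar\theta\in C([0,T];H^m)$ bounded in $H^s$. Let $|x_n|\to\infty$. Any limit point $\hat\vartheta$ of $\sigma_n(t,x+x_n)$ solves
\[
\partial_t\hat\vartheta+\hat\w\cdot\nabla\hat\vartheta=\tfrac{\bar\kappa}2\Delta e^{\hat\vartheta},\qquad\hat\vartheta|_{t=0}=\bar\theta,
\]
where $\hat\w\in L^\infty(0,T;H^s)$ is a weak limit of the translated velocities. An $L^2$ estimate gives $\hat\vartheta=\bar\theta$. As $(x_n)$ is arbitrary, $\sigma_n$ and $\theta_n$ converge to $\vartheta$ uniformly on $[0,T]\times\R^3$.

\emph{Step 2: the acoustic part.} The sequence $U_n=(p_n,\v_n)$ is bounded in $L^\infty(0,T;H^s)$. By \eqref{r}--\eqref{v},
\[
\|\epsilon_n\partial_tU_n+\LL_{\theta_n(t)}U_n\|_0\le C\epsilon_n .
\]
Fix $R>0$. By Step 1, $\|\theta_n(t+\epsilon_nz)-\vartheta(t)\|_\infty\to0$ uniformly for $0\le z\le R$ and $0\le t\le T-\epsilon_nR$. Duhamel's formula shows that, uniformly in the same range,
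\[
\|U_n(t+\epsilon_nz)-e^{-z\LL_{\vartheta(t)}}U_n(t)\|_0\to0 .
\]
Consequently
\begin{align*}
\int_0^T\|\mathcal GU_n\|_\infty\dd t
&=\int_0^{T-\epsilon_nR}\frac1R\int_0^R\|\mathcal GU_n(t+\epsilon_nz)\|_\infty\dd z\dd t+o(1)\\
&\le C\int_0^T\Gamma(\vartheta(t),R)\dd t+o(1).
\end{align*}
The last integrand is bounded independently of $t$ and $R$, and is continuous in $t$ by Duhamel's formula. Letting $R\to\infty$ and using Lemma \ref{decay}, we find that $\mathcal GU_n\to0$ in $L^1(0,T;L^\infty)$. Now $p_n$ and $\dv\v_n$ are bounded in a H\"older space, and $\varphi$ can be any mollifier. Hence $(p_n,\dv\v_n)\to0$ in $L^1(0,T;L^\infty)$. For a subsequence there is a set $\mathcal I\subset[0,T]$ of full measure such that
\begin{equation}\label{good}
\|(p_n,\dv\v_n)(t)\|_\infty\to0\qquad(t\in\mathcal I).
\end{equation}

\emph{Step 3: the limit system.} Translate the solutions by $x_n$, where either $x_n=0$ or $|x_n|\to\infty$. Extract a subsequence along which the translates of $(\sigma_n,\H_n,\Omega_n)$ converge to $(\hat\vartheta,\hat\B,\hat\Omega)$. For $t\in\mathcal I$, any weak limit point $\hat\w(t)\in H^s$ of the translated velocities satisfies
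\[
\dv\hat\w(t)=\tfrac{\bar\kappa}2\Delta e^{\hat\vartheta(t)},\qquad\cu(e^{-\hat\vartheta}\hat\w)(t)=\hat\Omega(t).
\]
It is unique by Lemma \ref{uniq}(i). So the translated velocities converge in $H^m_{\rm loc}$ for each $t\in\mathcal I$, and we can pass to the limit in \eqref{sig}, \eqref{e3} and \eqref{Om}. This gives \eqref{l1}, \eqref{l3} and
\[
\PP(e^{-\hat\vartheta}\hat\w)(t)=\mathbf m_0+\int_0^t\PP\big[-\dv(e^{-\hat\vartheta}\hat\w\otimes\hat\w)+(\cu\hat\B)\times\hat\B+\dv\bar\Psi(\hat\w)\big]\dd t',
\]
which implies \eqref{l2}. Here $\mathbf m_0=\PP(e^{-\vartheta_0}\u_0)$ if $x_n=0$, and $\mathbf m_0=0$ otherwise.

The bound on $\OO_n(T)$ gives the spatial regularity required of a strong solution, and shows that the last integrand is in $L^2(0,T;H^{s-1})$. The left side equals $\PP(e^{-\hat\vartheta}\hat\v)$, where $\hat\v=\hat\w-\frac{\bar\kappa}2\nabla e^{\hat\vartheta}$. Since $\partial_t\hat\vartheta\in L^\infty(0,T;H^{s-1})$, the isomorphism of Lemma \ref{uniq}(i) with $k=s-1$ and its inverse are Lipschitz in $t$. Hence $\partial_t\hat\v\in L^2(0,T;H^{s-1})$, and the same holds for $\partial_t\hat\w$ by \eqref{reg}. The limit is thus a strong solution.

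For $x_n=0$ we obtain the solution $(\w,\B,\vartheta)$ with data $(\w_0,\B_0,\vartheta_0)$. For $|x_n|\to\infty$ the data are $(0,0,\bar\theta)$, so the solution is constant by Lemma \ref{uniq}(ii). Then $\hat\Omega(t)=0$ for all $t$, and $\u_n(t,x_n)\to0$ for all $t\in\mathcal I$. The set $\mathcal I$ does not depend on $(x_n)$. Therefore $\|\u_n(t)-\w(t)\|_\infty\to0$ for $t\in\mathcal I$. With \eqref{good}, \eqref{interp} and dominated convergence, this proves the second line of \eqref{conv}.

\emph{Step 4: the remaining unknowns.} Let $D_n=\partial_t+\u_n\cdot\nabla$ and $\H'=\H_n-\B$. We have
\begin{align*}
D_n(\sigma_n-\vartheta)-\tfrac{\kappa_n}2\Delta(e^{\sigma_n}-e^\vartheta)&=(\w-\u_n)\cdot\nabla\vartheta+\tfrac{\kappa_n-\bar\kappa}2\Delta e^\vartheta,\\
\partial_t\H'-\cu(\u_n\times\H')-\nu_n\Delta\H'&=\cu\big((\u_n-\w)\times\B\big)+(\nu_n-\bar\nu)\Delta\B .
\end{align*}
The right sides tend to zero in $L^1(0,T;L^2)$, because $\u_n\to\w$ in $L^1(0,T;W^{1,\infty})$. By $L^2$ estimates and interpolation, $(\sigma_n-\vartheta,\H')\to0$ in $C([0,T];H^{s'})$. This gives the first line of \eqref{conv}.

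Finally, put $\phi=\tau_n-\frac12p_n=\frac12(\tau_n-r_n)$. Subtracting \eqref{r} from \eqref{tau}, we obtain the pointwise bound
\[
\big|D_n\phi-\tfrac{\kappa_n}2a_n\Delta\phi\big|\le C\big(\kappa_n|\nabla\phi|+|\phi|+|p_n|+|\nabla p_n|+|\nabla^2p_n|+\epsilon_n\big).
\]
Multiply the expression on the left by $e^{-|x-x_0|}\phi$, integrate, use Gronwall's lemma and take the supremum over $x_0$. By \eqref{N0},
\[
\sup_{[0,T]}\|\phi\|_{0,\ul}^2\le C\epsilon_n^2+C\int_0^T\|p_n\|_{2,\ul}^2\dd t\to0 .
\]
The assertion about $(r_n,\tau_n)$ follows from \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Approximating sequences exist, by mollification. By \eqref{N0}, Lemma \ref{local}, Proposition \ref{compact} and Lemma \ref{uniq}, there is a unique maximal strong solution, and $T^*\ge T_0$. Fix $T<T^*$.

Let $\bar V_1,\bar V_2$ be obtained from $V_1,V_2$ by substituting the limit coefficients and $(r,\tau,\u,\H,\sigma)=(0,0,\w,\B,\vartheta)$. We claim that
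\begin{equation}\label{Vbar}
\bar V_1\in L^\infty(0,T;H^s),\qquad\bar V_2\in L^2(0,T;H^s).
\end{equation}
In view of \eqref{l1}, only the components $\bar\eta\nabla\vartheta$ and $\bar Z$ need an argument. If $\bar\kappa>0$, the first is covered by \eqref{reg}. If $\bar\kappa=0<\bar\mu$, then $\vartheta-\bar\theta$ is transported by $\w\in L^2(0,T;H^{s+1})$ and stays in $H^{s+1}$. If $\bar\ell>0$, the bound on $\bar Z$ follows from $\bar\zeta=\B\cdot\nabla e^\vartheta\in L^\infty(0,T;H^{s-1})$. If $\bar\ell=0$, then $\bar\zeta$ is transported by $\w$, as in \eqref{zeta}, and $\bar\zeta(0)\in H^s$. This proves \eqref{Vbar}.

Set $\bar A_i=\|\bar V_i\|_{m,\ul}$, $A_0=1+\sup_{[0,T]}\|\vartheta\|_{m,\ul}$ and
\[
M=1+\mathcal C(A_0,N_0)\exp\Big\{\int_0^T\mathcal C(A_0,\bar A_1)(1+\bar A_2^2)\dd t\Big\}<\infty .
\]
We show that, in any approximating sequence, the solutions with large $n$ exist on $[0,T]$ and satisfy $\OO_n(T)\le M$. Otherwise, by Lemma \ref{local}(i), along a subsequence there are times $T_n\le T$ with $\OO_n(T_n)=M$, and we may assume that $T_n\to T'$. Apply Lemma \ref{local}(ii) from the time $T_n$. It gives $t_0=t_0(M)>0$ such that $\OO_n(T_n+t_0)$ is bounded. Put $T''=\min\{T,T'+t_0/2\}$. For large $n$ we have $T_n\le T''\le T_n+t_0$, so Proposition \ref{compact} applies on $[0,T'']$.

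On this interval \eqref{A0} holds for large $n$. Also $\zeta_n\to\bar\zeta$ in $C([0,T''];L^2)$, and hence $Z_n\to\bar Z$ in the same space. Thus $V_{i,n}\to\bar V_i$ in $L^2(0,T'';H^0_\ul)$ for $i=1,2$. By \eqref{interp}, \eqref{Vbar} and H\"older's inequality, $A_{i,n}\to\bar A_i$ in $L^2(0,T'')$. Since $A_{1,n}$ is uniformly bounded, we can pass to the limit in the exponent of \eqref{key}. This gives
\[
\limsup_{n\to\infty}\OO_n(T'')\le M-1,
\]
which contradicts $\OO_n(T_n)=M$. The bound is proved, and Proposition \ref{compact} gives \eqref{conv} on $[0,T]$ for every approximating sequence.

It remains to remove the regularity assumption. Fix $s'$, $q$ and $\gamma>0$. Since the approximating sequence was arbitrary, there is $\gamma'>0$ with the following property. Suppose that the data of a regular solution satisfy \eqref{data} and \eqref{sig0}, and that $\epsilon$, the distance of the coefficients from their limits and the $L^2$ distance in \eqref{cdata} are less than $\gamma'$. Then the solution exists on $[0,T]$, $\OO(T)\le M$, and the norms in \eqref{conv} are at most $\gamma$. For each small $\epsilon$, this applies to the regular approximations used in the proof of Theorem \ref{main}. Their limit is the solution of \eqref{e1}--\eqref{e5} on $[0,T]$. By lower semicontinuity it satisfies $\|(p^\epsilon,\u^\epsilon,\H^\epsilon,\theta^\epsilon)\|_{s,T}\le CM$, and its norms in \eqref{conv} are at most $\gamma$.
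\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
By \eqref{e4}, $\partial_t\theta$ is bounded in $L^\infty(0,T;L^2)$. Along a subsequence, $\theta\to\vartheta$ locally uniformly and $\u\rightharpoonup\w$ weakly-$*$ in $L^\infty(0,T;H^s)$. Here $\vartheta-\bar\theta\in C([0,T];L^2)$ and $\vartheta(0)=\theta_\ini$. The sum of \eqref{e1} and \eqref{e4} is
\[
\epsilon Dp+2\dv\u=e^{-\epsilon p}(\kappa\Delta e^\theta+\epsilon^2Q).
\]
In the limit, $\kappa\Delta e^\vartheta=2\dv\w\in L^\infty(0,T;H^{s-1})$. Since $\kappa>0$, it follows that $\vartheta-\bar\theta\in L^\infty(0,T;H^{s+1})$. By continuity in $L^2$ and weak lower semicontinuity, the bound in $H^{s+1}$ holds at $t=0$ as well.
\end{proof}

\end{document}
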